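\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathrm{err}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bK}{\boldsymbol{K}}

\title{The $L_1$ Degree of Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that approximating a $k$-facet polytope to Gaussian $L_1$ error $\eps$
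can require polynomials of degree $\Omega((\log k)/\eps^2)$, for every
$\eps\le c/\log\log k$. The best previous lower bound was additive,
$\widetilde\Omega(\log k+1/\eps^2)$. Ours is within a factor $\log(1/\eps)$ of
the known upper bound. It follows that the statistical query complexity of
agnostically learning intersections of $k$ halfspaces in $\R^n$ is
$n^{\widetilde\Theta((\log k)/\eps^2)}$. We prove the same lower bound over the
Boolean cube, and a lower bound of $\Omega(\sqrt r/\eps^2)$ for convex sets in
$\R^r$ when $\eps\le c/\log r$.
\end{abstract}

\section{Introduction}

An agnostic learner receives examples with arbitrary labels. It must predict
the labels almost as well as the best function in a given class, up to an excess
error $\eps$. When the examples are Gaussian or uniform over $\{-1,1\}^n$, the
standard method is $L_1$ polynomial regression~\cite{KKMS08}. Its running time
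is governed by the quantities
\[
\err_d(f)=\min_{\deg p\le d}\E\big[|f(\bx)-p(\bx)|\big],
\qquad
\deg_\eps(f)=\min\{d:\err_d(f)\le\eps\}.
\]
If every function in the class has $\deg_\eps(f)\le d$, then regression takes
time $n^{O(d)}\cdot\mathrm{poly}(1/\eps)$. Conversely, a lower bound of $d$ on
the degree gives a lower bound of $n^{\Omega(d)}$ for all statistical query (SQ)
algorithms~\cite{DFTWW15,DKPZ21}. To determine the SQ complexity of a class is
therefore to determine its $L_1$ degree.

Up to logarithmic factors, the Gaussian $L_1$ degree is known for halfspaces and
for polynomial threshold functions~\cite{Gan02,DKPZ21,PSW26}. For intersections
of $k$ halfspaces, that is, polytopes with $k$ facets, a polynomial gap has
remained. In this paper we close it.

\subsection{Prior work on approximating polytopes}

Klivans, O'Donnell, and Servedio~\cite{KOS08} proved that a set of Gaussian
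surface area $\Gamma$ has degree $O(\Gamma^2/\eps^4)$. Pesenti, Slot, and
Wiedmer~\cite{PSW26} recently improved this to $O(\Gamma^2\log(1/\eps)/\eps^2)$.
Polytopes with $k$ facets have $\Gamma=O(\sqrt{\log k})$ by a theorem of Nazarov
(see~\cite{KOS08}), and convex sets in $\R^r$ have
$\Gamma=O(r^{1/4})$~\cite{Bal93}. Over the Boolean cube, Kane's noise
sensitivity bound~\cite{Kan14} and a lemma of Feldman, Kothari, and
Vondr\'ak~\cite{FKV20} give the same upper bound for polytopes.

Diakonikolas, Kane, Pittas, and Zarifis~\cite{DKPZ21} proved a Gaussian lower
bound of $\widetilde\Omega(\sqrt{\log k}/\eps)$ and left the correct answer
open. Hsu, Sanford, Servedio, and Vlatakis-Gkaragkounis~\cite{HSSV22} raised it
to $\widetilde\Omega(\log k+1/\eps^2)$. This is nearly tight when $k$ or $\eps$
is constant. When $\log k$ and $1/\eps^2$ are comparable, it is only the square
root of the upper bound. Over the cube, the analysis of Tribes by Dachman-Soled,
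Feldman, Tan, Wan, and Wimmer~\cite{DFTWW15} gives $\Omega(\log k/\log\log k)$.

\subsection{This work: a multiplicative lower bound}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|l|}
\hline
Reference & Type & Degree\\ \hline
\cite{KOS08} & upper bound & $O((\log k)/\eps^4)$\\ \hline
\cite{PSW26} & upper bound & $O((\log k)\log(1/\eps)/\eps^2)$\\ \hline
\cite{DKPZ21} & lower bound & $\widetilde\Omega(\sqrt{\log k}/\eps)$\\ \hline
\cite{HSSV22} & lower bound & $\widetilde\Omega(\log k+1/\eps^2)$\\ \hline\hline
\textbf{This work} & lower bound &
$\Omega((\log k)/\eps^2)$, if $\eps\le c/\log\log k$\\ \hline
\end{tabular}
\caption{The Gaussian $L_1$ degree of polytopes with $k$ facets}
\end{table}

We show that the two parameters multiply. Let $c>0$ be a sufficiently small
absolute constant, and for $0<\eps\le c$ define
\[
\Delta(k,\eps)=
\begin{cases}
(\log k)/\eps^2 & \text{if }\eps\le c/\log\log k,\\
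\log k & \text{otherwise.}
\end{cases}
\]
We identify a set with its $\{0,1\}$-valued indicator, and we assume throughout
that $k$ exceeds a suitable absolute constant.

\begin{theorem}[Degree of Gaussian polytopes]\label{thm:main}
For all $0<\eps\le c$ there is a polytope $K$ with at most $k$ facets, in
dimension $\lceil4\log^2k\rceil$, such that
$\deg_\eps(K)=\Omega(\Delta(k,\eps))$.
\end{theorem}

The low dimension gives a result for general convex sets. It also lets the SQ
lower bound cover exponentially many facets.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item For all large $r$ and all $\eps\le c/\log r$, some convex set in $\R^r$
has degree $\Omega(\sqrt r/\eps^2)$.
\item Let $\log k\le n^{0.24}$ and $n^{-c}\le\eps\le c$. Any SQ algorithm that
agnostically learns intersections of $k$ halfspaces under $N(0,I_n)$ to excess
error $\eps$ makes $2^{n^{\Omega(1)}}$ queries, or makes a query of tolerance
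$n^{-\Omega(\Delta(k,\eps))}$.
\end{enumerate}
\end{corollary}

Our construction has a direct analogue over Boolean space.

\begin{theorem}[Degree of Boolean polytopes]\label{thm:cube}
Let $0<\eps\le c$ and $\Delta=\Delta(k,\eps)$. Some intersection $f$ of at most
$k$ halfspaces on $O(k\Delta)$ uniform bits has $\deg_\eps(f)=\Omega(\Delta)$.
If $k\Delta\le n^{0.49}$, then any SQ algorithm that agnostically learns
intersections of $k$ halfspaces under the uniform distribution on $\{-1,1\}^n$
to excess error $\eps$ makes $n^{\Omega(\Delta)}$ queries, or makes a query of
tolerance $n^{-\Omega(\Delta)}$.
\end{theorem}

Two logarithmic gaps remain. One is the factor $\log(1/\eps)$ in the upper
bound. The other concerns the range $c/\log\log k<\eps\le c$, where
$\Delta(k,\eps)$ can be smaller than $(\log k)/\eps^2$ by a factor
$O((\log\log k)^2)$. We do not determine the worst case in this range. However,
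the threshold $1/\log\log k$ is not an artifact of our analysis. For the
orthant, the product formula holds below the threshold and fails above it.

\begin{theorem}[A plateau for the orthant]\label{thm:plateau}
Let $t$ be large, let $\gamma$ be the standard Gaussian density, and let
$m=\lfloor t/(100\gamma(t))\rfloor$. Let
$O=\{x\in\R^m:x_i\le t\text{ for all }i\}$. Then for all integers $d,J\ge1$,
\begin{align*}
\err_d(O)&=\Omega\Big(\min\Big\{\sqrt{\tfrac{\log m}{d}},\
\tfrac1{\log\log m}\Big\}\Big),\\
\err_d(O)&\le\tfrac1{(J+1)!}+O\Big(\tfrac1{\log\log m}\Big)
\qquad\text{if }d\ge CJ\log m,
\end{align*}
where $C$ is an absolute constant.
\end{theorem}

Thus the error stays at $\Theta(1/\log\log m)$ while the degree grows from
$O(\log m\cdot\log\log\log m)$ to $\log m\cdot(\log\log m)^2$.

\section{Overview of our proof}

\subsection{Background: why the earlier bound is additive}

To prove that $\err_d(K)$ is large, it suffices to find a \emph{witness}: a
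bounded function that correlates with $K$ and is orthogonal to all polynomials
of degree $d$. The bound of~\cite{HSSV22} starts with a polytope that is hard at
constant error, and intersects it with one more halfspace in a new variable. The
polytope contributes $\log k$ and the halfspace contributes $1/\eps^2$. These
two obstructions are unrelated, so the argument gives only their sum.

To get their product, we place a copy of the halfspace witness on \emph{every}
facet. Suppose that there are $m$ facets, all at distance $t$ from the origin,
and that each cuts off measure about $1/m$. Then $t^2\approx\log m$, and each
facet has surface area about $t/m$. A univariate function orthogonal to degree
$d$ can oscillate with wavelength $h\approx1/\sqrt d$. If it has unit amplitude
at a facet and changes sign there, then its correlation with that facet is about
$th/m$. Summing over the facets gives $th\approx\sqrt{(\log m)/d}$, as desired.
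The difficulty is to keep the sum of the $m$ witnesses bounded.

\subsection{The ingredients of our witness}

\paragraph{Step 1: Localization.}
A function orthogonal to degree $d$ changes sign more than $d$ times, so our
univariate witness has long tails. Outside the polytope, these tails must decay
at rate about $t$ to fit under the Gaussian density. Inside, they must decay at
a similar rate, or the tails of different facets will accumulate. In
Section~\ref{sec:uni} we obtain this decay by multiplying a finite difference by
one Chebyshev polynomial for each dyadic distance between $1/t$ and $t$. There
are about $\log t$ such distances, which is the source of the condition
$\eps\le c/\log\log k$. Witnesses built from a finite difference and a
polynomial are standard for approximate degree~\cite{Spa08,BT15}, and the
multiplier is a fast decreasing polynomial in the sense of~\cite{IT90}.

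\paragraph{Step 2: Gluing.}
Even localized witnesses accumulate at points that are close to many facets. We
switch off the $i$th witness there, using a test that depends only on the
projection of $x$ onto the $i$th hyperplane. The test is constant along each
line normal to that hyperplane, so orthogonality is preserved \emph{exactly}. In
contrast to the truncation arguments of~\cite{DFTWW15,HSSV22}, no later
correction is needed. It remains to show that a constant fraction of each
hyperplane passes the test. We do this for Nazarov's random
polytope~\cite{Naz03}, by counting the boundary one facet at a time. The same
count gives the lower bounds on boundary size in~\cite{Kan14}
and~\cite[Appendix~A]{OST22}.

\section{Preliminaries}

Logarithms are natural unless a base is shown. Boldface denotes random
variables. Unless stated otherwise, norms and expectations of functions are
taken under the standard Gaussian or the uniform distribution, according to the
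domain. We write $g^{\le d}$ for the orthogonal projection of $g$ onto
polynomials of degree at most $d$.

\begin{fact}[Witnesses]\label{fact:dual}
If $g$ is bounded and $g^{\le d}=0$, then $\err_d(f)\ge\E[fg]/\|g\|_\infty$.
Over the cube, some such $g$ attains equality.
\end{fact}

The inequality follows from $\E[fg]=\E[(f-p)g]$. The equality case is linear
programming duality.

A statistical query of tolerance $\tau$ is a function $\psi(x,y)\in[-1,1]$ of an
example $x$ and its label $y\in\{-1,1\}$. The answer is its expectation up to an
additive error $\tau$. We use the following reduction.

\begin{theorem}[{\cite[Theorem~1.4]{DKPZ21}}]\label{thm:dkpz}
Let $r\le n^a$ for a constant $a<1/2$, and let $\eps\ge n^{-c'}$ for a
sufficiently small constant $c'>0$. Let $F:\R^r\to\{-1,1\}$, and let $d$ be the
least degree of a polynomial $p$ with $\|F-p\|_1<2\eps$. Suppose that a class
contains $x\mapsto F(Px)$ for every $P\in\R^{r\times n}$ with $PP^\top=I_r$.
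Then any SQ algorithm that agnostically learns the class under $N(0,I_n)$ to
excess error $\eps$ makes $2^{n^{\Omega(1)}}$ queries or needs tolerance
$n^{-\Omega(d)}$.
\end{theorem}

\paragraph{Setting of parameters.}
The parameter $t$ is always sufficiently large. In Gaussian space we use
\[
m=\Big\lfloor\frac{t}{100\gamma(t)}\Big\rfloor\le te^{t^2/2},
\qquad r=\lceil4t^4\rceil .
\]
In both settings we measure closeness to a facet by
\[
w(s)=\min\{1,e^{2ts}\},
\qquad\text{which satisfies}\qquad
w(s+s')\le w(s)e^{2t|s'|}.
\]
Since $\gamma(t+s)\le\gamma(t)e^{-ts}$, a standard Gaussian $\by$ satisfies
\begin{equation}\label{eq:Ew}
m\E[w(\by-t)]\le m\gamma(t)\int w(s)e^{-ts}\,ds=\frac{2m\gamma(t)}t\le\frac1{50}.
\end{equation}

\begin{fact}[Random directions]\label{fact:sphere}
Let $\ba$ be a uniform unit vector in $\R^r$, and let
$\mathcal S=\{z:r-2\sqrt r\le|z|^2\le r-3\}$.
\begin{enumerate}
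\item For every unit vector $v$, $\Pr[|\ip{\ba}{v}|>1/t]\le2e^{-2t^2}$.
\item For $z\in\mathcal S$, the density of $\ip{\ba}{z}$ at $y$ is at most
$2\gamma(y)$ for all $y$, and is $\Omega(\gamma(y))$ for $y\in[t,t+1]$.
\item A standard Gaussian vector lies in $\mathcal S$ with probability at least
$1/4$. So does its projection onto any hyperplane at distance $t$ from the
origin.
\end{enumerate}
\end{fact}

\begin{proof}
Item 1 is the bound $2e^{-r\eta^2/2}$ for a pair of spherical caps, with
$\eta=1/t$. In item 2 the density is
\[
(1+o(1))\frac1{\sqrt{2\pi}}\Big(1-\frac{y^2}{|z|^2}\Big)_+^{(r-3)/2}.
\]
The upper bound follows from $1-v\le e^{-v}$. The lower bound follows from
$1-v\ge e^{-v/(1-v)}$, because $(r-3)/(|z|^2-y^2)=1+O(1/t^2)$ for $y\le t+1$. In
item 3 the squared norms are $\chi^2_r$ and $t^2+\chi^2_{r-1}$, and
$t^2/\sqrt r\to1/2$. By the central limit theorem, the two probabilities tend to
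the Gaussian measures of $[-\sqrt2,0]$ and $[-5/\sqrt8,-1/\sqrt8]$. Both exceed
$0.3$.
\end{proof}

\section{A localized univariate witness}\label{sec:uni}

This section carries out Step 1. The witness is the derivative $\nu$ of a
sharply peaked function $V$.

\begin{lemma}[Localized witness]\label{lem:uni}
There are absolute constants $C_0,C_1$ with the following property. Let
$D\ge C_0t^2\log^2t$ be an integer and let $h=1/(4\sqrt D)$. There is a
continuous function $V$, linear between consecutive multiples of $h$ and zero
for $|s|\ge(D+1)h$, such that $V$ and $\nu=hV'$ (the left derivative) satisfy:
\begin{enumerate}
\item $V(0)=1$.
\item $\sum_{j\in\mathbb Z}\nu(jh)p(j)=0$ and $\int\nu(s)p(s)\,ds=0$ whenever
$\deg p\le D$.
\item $|V(s)|,|\nu(s)|\le C_1\exp(-4t|s|-2s^2)$ for all $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=Dh=\sqrt D/4$ and $\ell=\lceil8tR\rceil$. Taking $C_0$ large, we have
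$R\ge2t$ and $th\le1/4$. Let $T_\ell$ be the Chebyshev polynomial of degree
$\ell$. For $0<\sigma\le t$ define
\[
q_\sigma(s)=\frac{T_\ell(1+(\sigma^2-s^2)/R^2)}{T_\ell(1+\sigma^2/R^2)}.
\]
For $0\le v\le1/2$ we have
$T_\ell(1+v^2)\ge\frac12(1+\sqrt2v)^\ell\ge\frac12e^{\ell v}$. Also, $T_\ell$ is
bounded by $1$ on $[-1,1]$ and is increasing on $[1,\infty)$. Hence
\[
q_\sigma(0)=1,\qquad
|q_\sigma(s)|\le1\ \text{ for }|s|\le R,\qquad
|q_\sigma(s)|\le2e^{-8t\sigma}\ \text{ for }\sigma\le|s|\le R.
\]
Let $q$ be the product of $q_\sigma$ over $\sigma=2^i/t$ for
$0\le i\le2\log_2t$. Its degree is $O(t\sqrt D\log t)$, which is at most $D$ for
large $C_0$. If $1/t\le|s|\le t$, then one of these values of $\sigma$ satisfies
$\sigma\le|s|\le2\sigma$. If $|s|\le1/t$, then $e^{4-4t|s|}\ge1$. Therefore
\begin{equation}\label{eq:q}
|q(s)|\le e^{4-4t|s|}\ \text{ for }|s|\le t,
\qquad |q(s)|\le1\ \text{ for }|s|\le R.
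\end{equation}

Define
\[
c_j=(-1)^j\,\frac{\binom{2D}{D+j}}{\binom{2D}{D}}\,q(jh)\quad\text{for }|j|\le D,
\]
and $c_j=0$ otherwise. Let $V$ be the piecewise linear function with
$V(jh)=c_j$. Item 1 is immediate, and $\nu(s)=c_j-c_{j-1}$ for
$s\in((j-1)h,jh]$.

A finite difference of order $2D$ annihilates every polynomial of degree less
than $2D$. So if $\deg p\le D$, then
\[
\sum_j\nu(jh)p(j)=\sum_jc_j\big(p(j)-p(j+1)\big)=0.
\]
Applying this to $j\mapsto p(jh+u)$ and integrating over $u\in(-h,0]$ proves the
rest of item 2.

For item 3, write $s=jh$. We have
\[
\frac{\binom{2D}{D+j}}{\binom{2D}{D}}
=\prod_{i=1}^{|j|}\Big(1-\frac{2i-1}{D+i}\Big)\le e^{-j^2/(2D)}=e^{-8s^2}.
\]
When $|s|\ge t$, this is at most $e^{-4t|s|-4s^2}$. Together
with~\eqref{eq:q}, this shows that $|c_j|\le e^{4-4t|s|-4s^2}$ for every $j$. A
general point $s$ lies between two multiples of $h$, both of absolute value at
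least $(|s|-h)_+$. Since $4th\le1$ and $(|s|-h)_+^2\ge s^2/2-h^2$, item 3 holds
with $C_1=2e^6$.
\end{proof}

\section{Polytopes over Gaussian space}\label{sec:gauss}

Our goal in this section is the following bound.

\begin{proposition}\label{prop:gauss}
There is a polytope $K\subset\R^r$ with at most $m$ facets such that
$\err_D(K)=\Omega(t/\sqrt D)$ for every integer $D\ge C_0t^2\log^2t$. The
orthant $O\subset\R^m$ satisfies the same bound.
\end{proposition}

\subsection{Gluing the facet witnesses}

Fix unit vectors $a_1,\dots,a_m$ in any dimension, and let
$K=\{x:\ip{a_i}{x}\le t\text{ for all }i\}$. For a point $x$, write
\[
s_i(x)=\ip{a_i}{x}-t,\qquad z_i(x)=x-s_i(x)a_i .
\]
Thus $z_i(x)$ is the projection of $x$ onto the $i$th hyperplane.

\begin{definition}[Isolated points]
A point $z$ of the $i$th hyperplane is \emph{$i$-isolated} if
\[
|\ip{a_i}{a_j}|\le1/t\ \text{ for all }j\ne i,
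\qquad\text{and}\qquad
\sum_{j\ne i}w(s_j(z))\le\frac1{10}.
\]
Let $\pi_i$ be the probability that $z_i(\bx)$ is $i$-isolated, for a standard
Gaussian $\bx$.
\end{definition}

\begin{lemma}[Gluing]\label{lem:glue}
For every integer $D\ge C_0t^2\log^2t$,
\[
\err_D(K)\ge\frac{\gamma(t)}{16C_1\sqrt D}\sum_{i=1}^m\pi_i .
\]
\end{lemma}

\begin{proof}
Take $h,V,\nu$ from Lemma~\ref{lem:uni}, and let
$\phi(s)=\nu(s)\gamma(t)/\gamma(t+s)=\nu(s)e^{ts+s^2/2}$. By item 3 of that
lemma,
\begin{equation}\label{eq:phi}
|\phi(s)|\le C_1w(s)e^{-s^2}.
\end{equation}
Our witness is
\[
g(x)=\sum_{i=1}^m\phi(s_i(x))\cdot\Ind[z_i(x)\text{ is $i$-isolated}].
\]
The variable $s_i(\bx)$ has density $\gamma(t+s)$ and is independent of
$z_i(\bx)$. So for any function $F$ of polynomial growth,
\begin{equation}\label{eq:line}
\E\big[\phi(s_i(\bx))F(\bx)\ \big|\ z_i(\bx)=z\big]
=\gamma(t)\int\nu(s)F(z+sa_i)\,ds.
\end{equation}

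\emph{Orthogonality.} If $F$ is a polynomial of degree at most $D$,
then~\eqref{eq:line} vanishes for every $z$. Hence $g^{\le D}=0$.

\emph{Correlation.} Let $z$ be $i$-isolated. For $j\ne i$ we have
$w(s_j(z))<e^{-2}$, so $s_j(z)<-1/t$. Since $|\ip{a_i}{a_j}|\le1/t$, the point
$z+sa_i$ lies in $K$ for all $s\in[-1,0]$. By convexity, $\{s:z+sa_i\in K\}$ is
an interval with right endpoint $0$ and left endpoint $\alpha\in[-\infty,-1]$.
For $F=\Ind_K$, the integral in~\eqref{eq:line} therefore equals
\[
h\big(V(0)-V(\alpha)\big)\ge h(1-C_1e^{-4t})\ge h/2.
\]
It follows that $\E[g\Ind_K]\ge\frac12h\gamma(t)\sum_i\pi_i$.

\emph{Boundedness.} Fix $x$, and let $A$ be the set of $i$ for which $z_i(x)$ is
$i$-isolated. If $A$ is empty then $g(x)=0$. Otherwise choose $i\in A$ with
$|s_i(x)|$ as small as possible, and write $s=s_i(x)$ and $z=z_i(x)$. For
$j\ne i$,
\[
|s_j(x)-s_j(z)|=|s|\cdot|\ip{a_i}{a_j}|\le|s|/t,
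\qquad\text{so}\qquad w(s_j(x))\le e^{2|s|}w(s_j(z)).
\]
By~\eqref{eq:phi} and the choice of $i$,
\[
|g(x)|\le C_1e^{-s^2}\sum_{j\in A}w(s_j(x))
\le C_1e^{-s^2}\Big(1+\frac{e^{2|s|}}{10}\Big)\le2C_1 .
\]
The lemma now follows from Fact~\ref{fact:dual}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gauss}}

Since $m\gamma(t)\ge t/200$, it suffices by Lemma~\ref{lem:glue} to arrange that
$\sum_i\pi_i\ge m/8$.

For the orthant, the coordinates of $z_i(\bx)$ other than the $i$th are standard
Gaussians. Markov's inequality and~\eqref{eq:Ew} give $\pi_i\ge4/5$.

In $\R^r$, choose $\ba_1,\dots,\ba_m$ independently and uniformly from the unit
sphere. Condition on $\ba_i$ and $\bx$, and suppose that
$z_i(\bx)\in\mathcal S$. This event has probability at least $1/4$. By
Fact~\ref{fact:sphere} and~\eqref{eq:Ew}, the conditional expectation of
$\sum_{j\ne i}w(s_j(z_i(\bx)))$ is at most $1/25$. So the sum is at most $1/10$
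with conditional probability at least $3/5$. The condition on inner products
fails with probability at most $2me^{-2t^2}$. Hence
\[
\E[\pi_i]\ge\frac14\cdot\frac35-2me^{-2t^2}\ge\frac18,
\]
and some choice of the vectors has $\sum_i\pi_i\ge m/8$. \qed

\section{Polytopes over Boolean space}\label{sec:cube}

We now replace each Gaussian coordinate of the orthant by a sum of bits. We
choose the number of bits so that the normalized sum has spacing exactly $h$.
Let $D_0(k)=C_2\log k\cdot(\log\log k)^2$, where $C_2$ is a sufficiently large
absolute constant.

\begin{proposition}\label{prop:cube}
For every integer $D\ge D_0(k)$, some intersection $f$ of at most $k$ halfspaces
on at most $64kD$ bits has $\err_D(f)=\Omega(\sqrt{(\log k)/D})$.
\end{proposition}

\begin{proof}
Let $N=64D$ and $h=1/(4\sqrt D)=2/\sqrt N$. Let $b(l)=2^{-N}\binom Nl$. Choose
an integer $\theta$ such that $t=(\theta-N/2)h$ lies in
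$[\sqrt{\log k},\sqrt{\log k}+h]$. Lemma~\ref{lem:uni} applies to these values
of $t$ and $D$. Let $\nu$ be the function that it provides.

\emph{Binomial estimates.} We have $b(l)/b(l+1)=(1+u)/(1-u)$, where
$u=(2l+1-N)/(N+1)$. Expanding the logarithm shows that, for $|l-N/2|\le N/10$,
\begin{equation}\label{eq:ratio}
\log\frac{b(l)}{b(l+1)}=\lambda_l\,h^2\Big(l+\frac12-\frac N2\Big)
\qquad\text{with }\lambda_l\in[0.9,1.1].
\end{equation}
Since $\theta-N/2=4t\sqrt D\le D$, this covers every $l$ with
$|l-\theta|\le D+1$. Write $s=jh$. Summing~\eqref{eq:ratio} gives
\begin{equation}\label{eq:blower}
\frac{b(\theta)}{b(\theta+j)}\le\exp\big(1.1t|s|+0.55s^2\big)
\qquad\text{for }|j|\le D+1.
\end{equation}
Also, $\log(b(\theta)/b(\theta+1))\in[0.9th,1.2th]$. By log-concavity,
$b(\theta+j)/b(\theta)$ is at most $e^{-0.9ts}$ for all $j\ge0$ and at most
$e^{1.2t|s|}$ for all $j\le0$. As $th\le1/4$, this gives
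\begin{equation}\label{eq:Ewcube}
\sum_jb(\theta+j)\,w(jh)\le\frac{3b(\theta)}{th}.
\end{equation}
Finally, $h/4\le b(N/2)\le h/2$, so~\eqref{eq:ratio} gives
$\frac h4e^{-0.55t^2}\le b(\theta)\le\frac h2$. Hence
\[
m'=\Big\lfloor\frac{th}{100\,b(\theta)}\Big\rfloor
\qquad\text{satisfies}\qquad 1\le m'\le k
\quad\text{and}\quad m'b(\theta)\ge\frac{th}{200}.
\]

\emph{The witness.} Take $m'$ disjoint blocks of $N$ bits. Let $S_i$ be the
number of ones in block $i$, let $s_i=(S_i-\theta)h$, and let
$f=\Ind[S_i\le\theta\text{ for all }i]$. Define
\[
\phi(jh)=\nu(jh)\,\frac{b(\theta)}{b(\theta+j)},
\qquad
g=\sum_{i=1}^{m'}\phi(s_i)\cdot\Ind[\mathcal E_i],
\]
where $\mathcal E_i$ is the event $\sum_{i'\ne i}w(s_{i'})\le1/10$.

By~\eqref{eq:blower} and Lemma~\ref{lem:uni}, $|\phi|\le C_1w$. If any
$\mathcal E_i$ holds then $\sum_{i'}w(s_{i'})\le1.1$. So
$\|g\|_\infty\le1.1C_1$.

Let $p$ have degree at most $D$, and fix all blocks except the $i$th. By
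symmetrization~\cite{MP69}, the average of $p$ given $S_i$ is a univariate
polynomial $\tilde p(S_i)$ of degree at most $D$. The conditional expectation of
$\phi(s_i)p$ is then $b(\theta)\sum_j\nu(jh)\tilde p(\theta+j)=0$. Hence
$g^{\le D}=0$.

On the event $\mathcal E_i$, all the other constraints of $f$ hold.
By~\eqref{eq:Ewcube} and Markov's inequality, $\Pr[\mathcal E_i]\ge0.7$. Since
$\sum_{j\le0}\nu(jh)=V(0)=1$,
\[
\E[fg]=b(\theta)\sum_i\Pr[\mathcal E_i]\ge\frac{0.7\,th}{200}.
\]
Fact~\ref{fact:dual} completes the proof.
\end{proof}

\section{Constant error}\label{sec:const}

For larger $\eps$ we follow~\cite{DFTWW15,HSSV22} in using the small low-degree
weight of a polytope. We argue with the approximating polynomial directly, which
avoids a loss of $\log\log k$.

\begin{proposition}\label{prop:const}
Let $d\le(\log k)/20$. There is a Gaussian polytope in dimension
$\lceil4\log^2k\rceil$, and a Boolean polytope on at most $k\log_2k$ bits, each
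with at most $k$ facets and with $\err_d=\Omega(1)$.
\end{proposition}

\begin{proof}
Let $f$ be $\{0,1\}$-valued, let $|g|\le1$, and let $p$ be a best degree-$d$
approximation to $f$. Then $\|p\|_1\le2$. By hypercontractivity,
$\|p\|_2\le e^d\|p\|_1$; see~\cite[Theorem~9.22]{OD14}, whose proof applies in
both settings. If $\bx,\by$ are $\frac12$-correlated, then
$\|g^{\le d}\|_2^2\le2^d\E[g(\bx)g(\by)]$. Therefore
\begin{equation}\label{eq:primal}
\err_d(f)\ge\E[(f-p)g]\ge\E[fg]-2(\sqrt2e)^d\,\E[g(\bx)g(\by)]^{1/2}.
\end{equation}

\emph{Gaussian space.} Set $t=\sqrt{\log k}$, so that $m\le k$. Let $\bK$ be the
random polytope of Section~\ref{sec:gauss}. Write
$\rho(x)=\Pr[\ip{\ba}{x}>t]$ and $\mu(x)=\Pr[x\in\bK]=(1-\rho(x))^m$. We take
$f=\Ind_{\bK}$ and $g=f-\mu$, and average~\eqref{eq:primal} over $\bK$.

For $x\in\mathcal S$, Fact~\ref{fact:sphere} gives
$\Omega(1)\le m\rho(x)\le1/50$. So the first term averages to
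$\E[\mu(1-\mu)]=\Omega(1)$. For the second term, let $\rho(x,y)$ be the
probability that $\ip{\ba}{x}$ and $\ip{\ba}{y}$ both exceed $t$. Then
\[
\E_{\bK}[g(x)g(y)]
=\big(1-\rho(x)-\rho(y)+\rho(x,y)\big)^m-\mu(x)\mu(y)\le m\rho(x,y).
\]
For a fixed unit vector $a$, the variable $\ip{a}{\bx+\by}$ is a centered
Gaussian of variance $3$. Hence
$m\E[\rho(\bx,\by)]\le me^{-2t^2/3}\le te^{-t^2/6}$. By Jensen's inequality, the
second term averages to at most
$2(\sqrt2e)^{t^2/20}\sqrt t\,e^{-t^2/12}=o(1)$.

\emph{Boolean space.} Let $\beta=\lfloor\log_2k\rfloor$. Let $f$ be the
conjunction of $2^\beta$ clauses on disjoint sets of $\beta$ variables. Each
clause is a halfspace. For $g=f-\E[f]$ we have $\E[fg]=\Omega(1)$. A given
clause fails at both $\bx$ and $\by$ with probability $(3/8)^\beta$, so as above
$\E[g(\bx)g(\by)]\le(3/4)^\beta$. Since $d\le\beta/10$, the second term
of~\eqref{eq:primal} is $o(1)$.
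\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:cube}}

Let $c_1>0$ be smaller than the constants implicit in
Propositions~\ref{prop:gauss}, \ref{prop:cube}, and~\ref{prop:const}. Take $c$
to be small in terms of $c_1$ and $C_2$.

If $\eps\le c/\log\log k$, let $D=\lfloor c_1^2(\log k)/(25\eps^2)\rfloor$. Then
$D\ge D_0(k)$. We apply Proposition~\ref{prop:gauss} with $t=\sqrt{\log k}$, and
Proposition~\ref{prop:cube}. If $\eps>c/\log\log k$, we let
$D=\lfloor(\log k)/20\rfloor$ and apply Proposition~\ref{prop:const}. In both
cases, and in both settings, we obtain a polytope $f$ with
\begin{equation}\label{eq:final}
\err_D(f)\ge5\eps,\qquad D=\Theta(\Delta(k,\eps)).
\end{equation}
This proves Theorem~\ref{thm:main} and the first assertion of
Theorem~\ref{thm:cube}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For item 1, take the largest $k$ with $\lceil4\log^2k\rceil\le r$. Then
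$\log k=\Theta(\sqrt r)$ and $\log\log k\le\log r$. Adding dummy coordinates
does not change $\err_D$, since we can average a polynomial over them. For item
2, apply Theorem~\ref{thm:dkpz} to $F=2f-1$, whose dimension is at most
$n^{0.49}$.
\end{proof}

\begin{proof}[Proof of the SQ bound in Theorem~\ref{thm:cube}]
We use the argument of~\cite{DFTWW15}. By Fact~\ref{fact:dual}
and~\eqref{eq:final}, there is a function $g$ with $|g|\le1$, $g^{\le D}=0$, and
$\E[fg]\ge5\eps$. It depends on $v$ bits, where $D<v\le\sqrt n/2$.

Choose a prime $P\in[\sqrt n/2,\sqrt n]$ and identify $\mathbb F_P^2$ with a
subset of the $n$ coordinates. Consider the graphs of the polynomials of degree
at most $D$, over $v$ fixed points of $\mathbb F_P$. These are $M=P^{D+1}$ sets
of size $v$, and any two of them share at most $D$ elements. Place copies
$f_\sigma,g_\sigma$ of $f,g$ on each such set $\sigma$. The functions $g_\sigma$
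have disjoint Fourier supports, so they are orthogonal.

Let $\mathcal D_\sigma$ be the distribution in which the label of $x$ has mean
$g_\sigma(x)$. Under $\mathcal D_\sigma$, the concept $2f_\sigma-1$ has error at
most $1/2-5\eps$. So a successful hypothesis has correlation at least $8\eps$
with $g_\sigma$. Answer each query $\psi_0(x)+y\psi_1(x)$ by $\E[\psi_0]$. This
answer is valid unless $|\E[\psi_1g_\sigma]|>\tau$. By Bessel's inequality, that
happens for at most $\tau^{-2}$ sets $\sigma$. In the same way, the final
hypothesis succeeds for at most $\eps^{-2}\le n$ sets. Hence an algorithm making
$Q$ queries succeeds on a random $\sigma$ with probability at most
$(Q\tau^{-2}+n)/M$. Constant success probability requires
$Q\tau^{-2}\ge n^{\Omega(D)}$.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:plateau}}

Note that $\log m=\Theta(t^2)$. The lower bound follows from
Proposition~\ref{prop:gauss}, applied with
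$D=\max\{d,\lceil C_0t^2\log^2t\rceil\}$.

For the upper bound, we approximate one facet and then use inclusion--exclusion.
The approximation need not be accurate in $L_1$ deep inside the orthant, because
the errors of different facets cancel there. This lets us reduce to
approximation with the weight $e^{-|u|}$, where the rate is
logarithmic~\cite{FGR78}. We use the Meixner--Pollaczek generating function for
this weight, as in~\cite{Lub06,BK25}.

\begin{lemma}\label{lem:facet}
Let $\chi(y)=\Ind[y>t]$. There is a polynomial $p$ of degree $O(t^2)$ with a
decomposition $p=\chi+A+B$ such that
\[
\|A\|_1\le\frac\eta m,\qquad\|B\|_2\le\frac{\eta}{\sqrt m},\qquad\E[B]=0,
\qquad\text{where }\eta=O\Big(\frac1{\log t}\Big).
\]
\end{lemma}

\begin{proof}
Write $u=t(y-t)$. When $y$ is standard Gaussian, the density of $u$ is at most
$\gamma(t)e^{-u}/t\le e^{-u}/m$. Let $\ell=\lceil t\rceil$ and
$W=(\log\ell)/(8\pi)$.

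\emph{Approximating exponentials.} Define polynomials $Q_j$ by
\[
\Big(\frac{1+z}{1-z}\Big)^{\mathrm iu/(4\pi)}=\sum_{j\ge0}Q_j(u)z^j,\qquad|z|<1.
\]
The base has argument in $(-\pi/2,\pi/2)$. So Cauchy's estimate gives
$|Q_j(u)|\le e^{|u|/8}$ for real $u$. On the circle $|z|=1/2$, the logarithm of
the base has modulus at most $\log3$. This gives $|Q_j(u)|\le2^je^{|u|/8}$ for
complex $u$. Now take $z=\tanh(2\pi\omega)$ with $|\omega|\le W$, so that
$1-|z|\ge\ell^{-1/2}$. For real $u$ we obtain
\begin{equation}\label{eq:exp}
\Big|e^{\mathrm i\omega u}-\sum_{j\le\ell}Q_j(u)\tanh^j(2\pi\omega)\Big|
\le\sqrt\ell\,e^{-\sqrt\ell}\,e^{|u|/8}.
\end{equation}

\emph{Approximating a damped step.} Let $F(u)=\Ind[u>0]e^{-3u/4}$. Fix a real
Schwartz function $\kappa$ with integral $1$ and Fourier transform supported in
$[-1,1]$. Let $F_W$ be the convolution of $F$ with $W\kappa(Wu)$. Since $F$ has
bounded variation, $\int|F-F_W|=O(1/W)$. Since $\kappa$ decays rapidly,
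$|F_W(u)|=O(W^{-2})$ for $u\le-1$. Moreover,
$F_W(u)=\int_{-W}^W\xi(\omega)e^{\mathrm i\omega u}\,d\omega$ with $|\xi|=O(1)$.
Replace each exponential by the polynomial in~\eqref{eq:exp}, and take the real
parts of the resulting coefficients. We get a real polynomial $q$ such that
\[
|F_W(u)-q(u)|=O(W^{-2}e^{|u|/8})\ \text{ for }u\in\R,
\qquad
|q(u)|=O(W2^\ell e^{|u|/8})\ \text{ for }u\in\mathbb C .
\]
Let $G(y)=e^{3u/4}q(u)$, so that $G-\chi=e^{3u/4}(q-F)$. Split this difference
as $A+B_0$, where $A$ is supported on $u\ge-1$ and $B_0$ on $u<-1$. Then
\[
\|A\|_1\le\frac1m\int_{-1}^\infty|q-F|e^{-u/4}\,du=O\Big(\frac1{mW}\Big),
\qquad
\|B_0\|_2^2\le\frac1m\int_{-\infty}^{-1}q^2e^{u/2}\,du=O\Big(\frac1{mW^4}\Big).
\]

\emph{Passing to a polynomial.} The function $G$ is entire, and
$|G(y)|\le e^{2t^2+t|y|}$ for complex $y$. By Cauchy's estimate, its $j$th
Taylor coefficient is at most $e^{2t^2}(et/j)^j$ in absolute value. Also,
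$\|y^j\|_2\le j^{j/2}$. So the Taylor polynomial $p_0$ of degree
$\lceil e^4t^2\rceil$ satisfies
\[
\|p_0-G\|_2\le e^{2t^2}\sum_{j>e^4t^2}\Big(\frac{et}{\sqrt j}\Big)^j
\le e^{-t^2}\le\frac1{W\sqrt m}.
\]
Let $B_1=B_0+p_0-G$. The lemma holds with $B=B_1-\E[B_1]$ and $p=p_0-\E[B_1]$.
\end{proof}

Our approximation to $O$ is the polynomial
\[
\sum_{S\subseteq[m],\ |S|\le J}(-1)^{|S|}\prod_{i\in S}p(x_i),
\]
which has degree $O(Jt^2)$. Substitute $p=\chi+A+B$ and expand. We have
$\E[\chi]\le1/m$. So by Bonferroni's inequalities, the terms involving only
$\chi$ approximate $\Ind_O$ with $L_1$ error at most
$\binom m{J+1}m^{-J-1}\le1/(J+1)!$.

Consider next the terms with $j_1$ factors $\chi$, $j_2$ factors $A$, and $j_3$
factors $B$. Fix the positions of the first two kinds of factor. The remaining
products of $B$ are independent of these factors, and they are mutually
orthogonal because $\E[B]=0$. Their sum therefore has $L_2$ norm at most
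$\eta^{j_3}/\sqrt{j_3!}$. Summing over the positions, the terms of this type
have a sum whose $L_1$ norm is at most
\[
\frac1{j_1!}\cdot\frac{\eta^{j_2}}{j_2!}\cdot\frac{\eta^{j_3}}{\sqrt{j_3!}}.
\]
The total over all triples with $(j_2,j_3)\ne(0,0)$ is
$O(\eta)=O(1/\log\log m)$. This proves the upper bound. \qed

\end{document}
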